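\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mSpec}{mSpec}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}

\title{Gluing cotilting modules via injective dimensions of colocalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring. Trlifaj and \c{S}ahinkaya proved that, up to equivalence, colocalization and direct product are mutually inverse bijections between $n$-cotilting $R$-modules and compatible families of $n$-cotilting $R_\m$-modules ($\m\in\mSpec R$). We give a short proof which uses no tilting modules, no derived categories and no classification theorem. Beyond textbook algebra, its only input is the pure-injectivity of cotilting modules. The main step shows that the characteristic sequence of a cotilting module $C$ simply records the injective dimensions of the colocalizations $\Hom_R(R_\p,C)$.
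\end{abstract}

\maketitle

\section*{Introduction}

Bazzoni \cite{B2} used the colocalizations $C^\m=\Hom_R(R_\m,C)$ to reduce the study of $1$-cotilting modules over domains to the local case. For a commutative noetherian ring and any $n<\omega$, Trlifaj and \c{S}ahinkaya \cite[Theorem 2.5 and Corollary 2.6]{TS} then showed that $n$-cotilting modules correspond to compatible families of $n$-cotilting modules over the rings $R_\m$.

Their proof passes to tilting modules and back. It relies on the finite type theorem for tilting modules, on their localization, and on the main results of \cite{APST}: cotilting classes are classified by characteristic sequences, and all of them are of cofinite type. Hrbek, Hu and Zhu \cite{HHZ} recovered the correspondence from a more general one for cosilting complexes. That route rests on the classification of compactly generated t-structures \cite{H} and on the cofinite type theorem of \cite{HN}.

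Here we prove the correspondence (Theorem \ref{main} and Corollary \ref{bijection}) without any of these results. From cotilting theory we quote only \v{S}\v{t}ov\'\i\v{c}ek's theorem on pure-injectivity, which holds over every ring and is also used in \cite{TS}. Two observations replace the rest. First, $C^\p$ is a direct summand of a power of $C$. This makes it cotilting over $R_\p$, whether or not $C$ is of cofinite type. Second, in the noetherian case the injective dimension of $C^\p$ is detected by every module having $\p$ as an associated prime (Lemma \ref{key}). This takes only Krull's intersection theorem and Baer's criterion, and it implies that the function $\p\mapsto\id C^\p$ determines $C$ up to equivalence. Colocalization restricts this function, and the direct product glues it.

Several ingredients have earlier sources. Lemma \ref{products} is standard \cite{AC,B1}, and a derived form of Lemma \ref{coloc}(c) appears in \cite{BHM}. The description of cotilting classes in Lemma \ref{describe} is due to \cite[\S3]{APST}; we reprove it from Lemma \ref{key}. Testing associated primes against the top nonvanishing Ext functor is a device used in \cite[\S4]{STH} for the particular cotilting modules constructed there. Functions on the spectrum serve as parameters in \cite{DT,HHL}. Finally, the treatment of direct products in Lemma \ref{product} and Theorem \ref{main}(ii) follows the outline of \cite{TS}.

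\section*{Preliminaries}

Throughout, $R$ is a commutative ring with unit and $n<\omega$. We write $\id C$ for the injective dimension of a module $C$, and $\Prod C$ for the class of direct summands of powers of $C$. We put ${}^\perp C=\{M\mid \Ext^j_R(M,C)=0 \text{ for all } j>0\}$. The module $C$ is \emph{$n$-cotilting} if
\begin{itemize}
\item[(C1)] $\id C\le n$;
\item[(C2)] $C^\kappa\in{}^\perp C$ for all cardinals $\kappa$;
\item[(C3)] there is an exact sequence $0\to C_n\to\dots\to C_0\to W\to0$ with all $C_i\in\Prod C$ and $W$ an injective cogenerator.
\end{itemize}
Cotilting modules $C$ and $C'$ are \emph{equivalent} if ${}^\perp C={}^\perp C'$. Note that for $M\in{}^\perp C$, the functor $\Hom_R(M,-)$ keeps the sequence in (C3) exact, by dimension shifting from its left end.

A short exact sequence is \emph{pure} if it stays exact after tensoring with any module. A module $C$ is \emph{pure-injective} if $\Hom_R(-,C)$ keeps all pure exact sequences exact.

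\begin{theorem}[\v{S}\v{t}ov\'\i\v{c}ek \cite{S}]\label{pure}
Over any ring, every $n$-cotilting module is pure-injective.
\end{theorem}

For a module $C$ with $\id C\le n$ and any module $M$, put
\[
d_C(M)=\min\{i\ge0\mid \Ext^j_R(M,C)=0\text{ for all }j>i\}.
\]
Thus $d_C(M)\le n$, and $d_C(M)=0$ means that $M\in{}^\perp C$. More generally, $d_C(M)\le i$ iff an $i$th syzygy of $M$ lies in ${}^\perp C$, so $d_C$ depends only on the class ${}^\perp C$. Each exact sequence $0\to K\to L\to M\to0$ gives
\begin{equation}\label{ses}
\begin{aligned}
d_C(K)&\le\max\{d_C(L),\,d_C(M)-1\},\\
d_C(L)&\le\max\{d_C(K),\,d_C(M)\},\\
d_C(M)&\le\max\{d_C(L),\,d_C(K)+1\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{shift}
Let $\id C\le n$, and let $0\to M\to X^0\to X^1\to\cdots$ be exact with $d_C(X^i)\le i$ for all $i$. Then $M\in{}^\perp C$.
\end{lemma}
\begin{proof}
Let $K^i$ be the kernel of $X^i\to X^{i+1}$. Then $d_C(K^n)\le n$, and descending induction using \eqref{ses} gives $d_C(K^i)\le i$ for all $i\le n$. Finally, $K^0\cong M$.
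\end{proof}

\begin{lemma}\label{products}
Let $C$ be an $n$-cotilting module.
\begin{itemize}
\item[(a)] $M\in{}^\perp C$ iff there is an exact sequence $0\to M\to C^{\kappa_0}\to C^{\kappa_1}\to\cdots$.
\item[(b)] For each $i\ge0$, the class $\{M\mid d_C(M)\le i\}$ is closed under direct products.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The `if' part follows from (C2) and Lemma \ref{shift}. Let $M\in{}^\perp C$. Every map $M\to W$ lifts to $C_0\in\Prod C$, so the evaluation map $M\to C^{\Hom_R(M,C)}$ is injective. Every map $M\to C$ extends along it, so its cokernel lies in ${}^\perp C$ by (C2) and the long exact sequence of Ext. Now iterate.

(b) The case $i=0$ follows from (a). If $i>0$ and $d_C(M_\alpha)\le i$ for all $\alpha$, take exact sequences $0\to K_\alpha\to F_\alpha\to M_\alpha\to0$ with $F_\alpha$ free. Then $d_C(K_\alpha)\le i-1$. By induction, $d_C(\prod K_\alpha)\le i-1$ and $d_C(\prod F_\alpha)=0$, so $d_C(\prod M_\alpha)\le i$.
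\end{proof}

Finally, let $\p\in\Spec R$ and let $X$ be an $R_\p$-module. Localizing a projective resolution of an $R$-module $M$, we get
\begin{equation}\label{base}
\Ext^j_R(M,X)\cong\Ext^j_{R_\p}(M_\p,X)\qquad(j\ge0).
\end{equation}
So if $X$ has injective dimension $\le n$ over $R_\p$, then the same holds over $R$, and $d_X(M)=d_X(M_\p)$. The number $d_X(M_\p)$ is the same over $R$ and over $R_\p$, so our notation need not mention the ring.

\section{Colocalization over commutative rings}

No chain condition on $R$ is needed in this section.

\begin{definition}
The \emph{colocalization} of a module $M$ at $\p\in\Spec R$ is the $R_\p$-module $M^\p=\Hom_R(R_\p,M)$. For all $R_\p$-modules $N$, there is a natural isomorphism $\Hom_{R_\p}(N,M^\p)\cong\Hom_R(N,M)$.
\end{definition}

\begin{lemma}\label{coloc}
Let $C$ be an $n$-cotilting module and $\p\in\Spec R$.
\begin{itemize}
\item[(a)] $R_\p\in{}^\perp C$ and $C^\p\in\Prod C$.
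\item[(b)] $\Ext^j_{R_\p}(N,C^\p)\cong\Ext^j_R(N,C)$ for all $R_\p$-modules $N$ and all $j\ge0$.
\item[(c)] $C^\p$ is an $n$-cotilting $R_\p$-module.
\item[(d)] $d_C(M_\p)\le d_C(M)$ for all $R$-modules $M$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $R_\p$ is flat, its free resolution is spliced from pure exact sequences. So $R_\p\in{}^\perp C$ by Theorem \ref{pure}. Let $0\to K\to R^{(\kappa)}\to R_\p\to0$ be the first of these sequences. It gives an exact sequence
\[
0\to C^\p\to C^\kappa\xrightarrow{\ \pi\ }\Hom_R(K,C)\to0.
\]
For any module $X$, the embedding $X\otimes_RK\to X\otimes_RR^{(\kappa)}$ is again pure, so $\Hom_R(X,\pi)$ is onto by Theorem \ref{pure} and adjunction. Taking $X=\Hom_R(K,C)$, we see that $\pi$ splits.

(b) By adjunction, colocalization takes injective $R$-modules to injective $R_\p$-modules. As $R_\p\in{}^\perp C$, it takes an injective coresolution of $C$ to one of $C^\p$. Apply $\Hom_{R_\p}(N,-)$ to the latter and use adjunction again.

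(c) Condition (C1) follows from (b). So does (C2), because the powers of $C^\p$ lie in $\Prod C\subseteq{}^\perp C$. As $R_\p\in{}^\perp C$, the sequence in (C3) stays exact after colocalization. Moreover, $C_i^\p\in\Prod C^\p$, and $W^\p$ is an injective cogenerator over $R_\p$ by adjunction.

(d) By (b), \eqref{base} and (a), $d_C(M_\p)=d_{C^\p}(M_\p)=d_{C^\p}(M)\le d_C(M)$.
\end{proof}

In the opposite direction, two of the three axioms hold for any family.

\begin{lemma}\label{product}
For each $\m\in\mSpec R$, let $C(\m)$ be an $n$-cotilting $R_\m$-module. Then the $R$-module $D=\prod_\m C(\m)$ satisfies {\rm(C1)} and {\rm(C3)}, and for every module $M$,
\[
d_D(M)=\sup\nolimits_\m d_{C(\m)}(M_\m).
\]
\end{lemma}
\begin{proof}
The formula and (C1) follow from \eqref{base}. For (C3), take the product of the sequences (C3) for the $C(\m)$. It is a resolution of $\prod_\m W(\m)$ by modules from $\Prod D$, where $W(\m)$ is an injective cogenerator over $R_\m$. The functor $\Hom_R(M,\prod_\m W(\m))\cong\prod_\m\Hom_{R_\m}(M_\m,W(\m))$ is exact in $M$ and vanishes only for $M=0$. So $\prod_\m W(\m)$ is an injective cogenerator over $R$.
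\end{proof}

The next result was obtained in \cite[Theorem 1.8]{TS} for $C$ of cofinite type.

\begin{theorem}\label{recover}
If $C$ is an $n$-cotilting module, then $D=\prod_{\m\in\mSpec R}C^\m$ is an $n$-cotilting module equivalent to $C$.
\end{theorem}
\begin{proof}
By Lemmas \ref{coloc} and \ref{product}, $D$ satisfies (C1) and (C3), and $D\in\Prod C$. Hence $D^\kappa\in{}^\perp C\subseteq{}^\perp D$ for all $\kappa$, so $D$ is $n$-cotilting. Each $M\in{}^\perp D$ has a coresolution by powers of $D$ (Lemma \ref{products}(a)), so $M\in{}^\perp C$ by Lemma \ref{shift}.
\end{proof}

\section{Gluing over noetherian rings}

\emph{From now on, $R$ is noetherian.} We identify $\Spec R_\m$ with the set of primes of $R$ contained in $\m$. We write $E(M)$ for the injective envelope of $M$, and $\Omega^{-i}M$ for its $i$th minimal cosyzygy, with $\Omega^0M=M$.

We use the following textbook facts \cite[\S6 and \S18]{M}. The annihilator of any nonzero element of $M$ is contained in an associated prime of $M$, and $\Ass E(M)=\Ass M$. An $R_\m$-module has the same associated primes over $R$ and over $R_\m$. The module $E(R/\p)$ is an $R_\p$-module, and each of its elements is killed by a power of $\p$. Its localization at $\m$ is zero if $\p\not\subseteq\m$; otherwise it is $E(R/\p)$ itself, which is then also the injective envelope of $R_\m/\p R_\m$ over $R_\m$. An injective module $J$ is a direct sum of copies of the $E(R/\p)$ with $\p\in\Ass J$. So for every $C$ with $\id C\le n$,
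\begin{equation}\label{inj}
d_C(J)=\sup\{d_C(E(R/\p))\mid\p\in\Ass J\}\qquad(\text{where }\sup\emptyset=0).
\end{equation}

\begin{definition}\label{char}
Let $C$ be an $n$-cotilting module. For $i<n$, let $P_i(C)$ be the set of all primes associated to some module $M$ with $d_C(M)\le i$. As in \cite{APST,TS}, we call $(P_0(C),\dots,P_{n-1}(C))$ the \emph{characteristic sequence} of $C$. We also define a function $f_C\colon\Spec R\to\{0,\dots,n\}$ by
\[
f_C(\p)=\id_{R_\p}C^\p .
\]
\end{definition}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $C$ be an $n$-cotilting module and $\p\in\Spec R$.
\begin{itemize}
\item[(a)] $d_C(N)\le f_C(\p)$ for every $R_\p$-module $N$.
\item[(b)] $d_C(M)\ge f_C(\p)$ for every module $M$ with $\p\in\Ass M$.
\end{itemize}
In particular, $f_C(\p)=d_C(E(R/\p))$, and $f_C(\q)\le f_C(\p)$ whenever $\q\subseteq\p$.
\end{lemma}
\begin{proof}
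Part (a) is immediate from Lemma \ref{coloc}(b).

(b) Put $s=f_C(\p)$ and suppose that $d_C(M)<s$. Let $\mathcal X$ be the class of all $R_\p$-modules $N$ with $d_C(N)<s$. It is closed under extensions by \eqref{ses}, under submodules by \eqref{ses} and (a), and under direct products by Lemma \ref{products}(b).

By Lemma \ref{coloc}(d), $M_\p\in\mathcal X$. The residue field of $R_\p$ embeds in $M_\p$, so $\mathcal X$ contains this field, and hence all $R_\p$-modules of finite length. For any ideal $I$ of $R_\p$, Krull's intersection theorem gives an embedding
\[
R_\p/I\hookrightarrow\prod_{t\ge1}R_\p/(I+\p^tR_\p)
\]
into a product of modules of finite length. Thus $R_\p/I\in\mathcal X$, and by Lemma \ref{coloc}(b), $\Ext^s_{R_\p}(R_\p/I,C^\p)=0$ for all $I$. Baer's criterion now gives $\id_{R_\p}C^\p<s$, a contradiction.

For the final claims, both (a) and (b) apply to $E(R/\p)$, and (a) applies to $E(R/\q)$ when $\q\subseteq\p$.
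\end{proof}

\begin{lemma}\label{describe}
Let $C$ and $C'$ be $n$-cotilting modules.
\begin{itemize}
\item[(a)] $P_i(C)=\{\p\in\Spec R\mid f_C(\p)\le i\}$ for each $i<n$.
\item[(b)] $M\in{}^\perp C$ iff $f_C(\p)\le i$ for all $i\ge0$ and all $\p\in\Ass\Omega^{-i}M$.
\item[(c)] $C$ and $C'$ are equivalent iff $f_C=f_{C'}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) One inclusion is Lemma \ref{key}(b), and $E(R/\p)$ witnesses the other.

(b) Put $E^i=E(\Omega^{-i}M)$. By \eqref{inj} and Lemma \ref{key},
\[
d_C(E^i)=\sup\{f_C(\p)\mid\p\in\Ass\Omega^{-i}M\}\le d_C(\Omega^{-i}M).
\]
So the condition in (b) says that $d_C(E^i)\le i$ for all $i$, and this implies $M\in{}^\perp C$ by Lemma \ref{shift}. Conversely, the displayed inequality and \eqref{ses} give $d_C(\Omega^{-i-1}M)\le d_C(\Omega^{-i}M)+1$. Hence $M\in{}^\perp C$ implies $d_C(E^i)\le d_C(\Omega^{-i}M)\le i$ for all $i$.

(c) The class ${}^\perp C$ determines $d_C$, and hence $f_C$ by Lemma \ref{key}. The converse follows from (b).
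\end{proof}

In particular, the $P_i(C)$ form an increasing chain of lower subsets of $\Spec R$ with $\Ass\Omega^{-i}R\subseteq P_i(C)$, as is required of a characteristic sequence in \cite{TS}.

\begin{definition}\label{compatible}
Let $\mathfrak C=(C(\m)\mid\m\in\mSpec R)$, where each $C(\m)$ is an $n$-cotilting $R_\m$-module. Following \cite{TS}, we call $\mathfrak C$ \emph{compatible} if, for all $i<n$ and all $\m,\m'\in\mSpec R$, the sets $P_i(C(\m))$ and $P_i(C(\m'))$ agree on the primes contained in $\m\cap\m'$. Two such families are \emph{equivalent} if their members at each $\m$ are equivalent.
\end{definition}

By Lemma \ref{describe}(a), $\mathfrak C$ is compatible iff the functions $f_{C(\m)}$ are the restrictions of a single function $f_{\mathfrak C}$ on $\Spec R$. By Lemma \ref{describe}(c), two compatible families are equivalent iff they have the same function. We can now prove \cite[Theorem 2.5]{TS}.

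\begin{theorem}\label{main}
Let $C$ be an $n$-cotilting module, and let $\mathfrak C=(C(\m)\mid\m\in\mSpec R)$ be a compatible family of $n$-cotilting $R_\m$-modules.
\begin{itemize}
\item[(i)] $\mathfrak C_C=(C^\m\mid\m\in\mSpec R)$ is a compatible family of $n$-cotilting $R_\m$-modules, and its function is $f_C$.
\item[(ii)] $D_{\mathfrak C}=\prod_\m C(\m)$ is an $n$-cotilting $R$-module, and its function is $f_{\mathfrak C}$. Thus $P_i(D_{\mathfrak C})=\bigcup_\m P_i(C(\m))$ for each $i<n$.
\item[(iii)] The modules $D_{\mathfrak C_C}$ and $C$ are equivalent.
\item[(iv)] The families $\mathfrak C_{D_{\mathfrak C}}$ and $\mathfrak C$ are equivalent.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Each $C^\m$ is $n$-cotilting by Lemma \ref{coloc}(c). For $\p\subseteq\m$, adjunction gives $(C^\m)^\p\cong C^\p$. So $f_{C^\m}$ is the restriction of $f_C$.

(ii) Write $D=D_{\mathfrak C}$ and $f=f_{\mathfrak C}$. The function $f$ is order preserving, because each $f_{C(\m)}$ is. By Lemma \ref{product}, and by Lemma \ref{key} over the rings $R_\m$,
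\begin{equation}\label{glued}
d_D(E(R/\p))=\sup_{\m\supseteq\p}d_{C(\m)}(E(R/\p))=f(\p)\qquad(\p\in\Spec R).
\end{equation}
In view of Lemma \ref{product}, only (C2) has to be checked for $D$. Let $E^\bullet(\m)$ be the minimal injective coresolution of $C(\m)$ over $R_\m$. Since $C(\m)\in{}^\perp C(\m)$, Lemma \ref{describe}(b) shows that $f\le i$ on $\Ass E^i(\m)$. For any cardinal $\kappa$, the modules $J^i=(\prod_\m E^i(\m))^\kappa$ form an injective coresolution of $D^\kappa$ over $R$.

Let $\q\in\Ass J^i$. Then $\q$ kills a nonzero element of $J^i$, and hence a nonzero element of some $E^i(\m)$. So $\q\subseteq\p$ for some $\p\in\Ass E^i(\m)$, and $f(\q)\le f(\p)\le i$. By \eqref{inj} and \eqref{glued}, $d_D(J^i)\le i$ for all $i$. Lemma \ref{shift} gives $D^\kappa\in{}^\perp D$.

Thus $D$ is $n$-cotilting, and $f_D=f$ by \eqref{glued} and Lemma \ref{key}. The formula for $P_i(D)$ follows from Lemma \ref{describe}(a).

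(iii) This is Theorem \ref{recover}.

(iv) By (i) and (ii), both families have the function $f_{\mathfrak C}$.
\end{proof}

\begin{corollary}\label{bijection}
The assignments $C\mapsto(C^\m\mid\m\in\mSpec R)$ and $\mathfrak C\mapsto\prod_\m C(\m)$ induce mutually inverse bijections between the equivalence classes of $n$-cotilting $R$-modules and the equivalence classes of compatible families of $n$-cotilting $R_\m$-modules.
\end{corollary}
\begin{proof}
On both sides, equivalence means equality of the associated functions. So the assignments respect equivalence by Theorem \ref{main}(i) and (ii), and they are mutually inverse by (iii) and (iv).
\end{proof}

\begin{remark}
The tilting version \cite[Corollary 2.8]{TS} follows by duality. This translation, unlike the proofs above, does use \cite{APST}. By \cite[Theorem 4.2]{APST}, over a commutative noetherian ring the assignment $T\mapsto T^+=\Hom_{\mathbb Z}(T,\mathbb Q/\mathbb Z)$ induces a bijection from the equivalence classes of $n$-tilting modules to those of $n$-cotilting modules. A family $(T(\m))$ of $n$-tilting $R_\m$-modules is compatible when $(T(\m)^+)$ is. If $T$ is $n$-tilting, then $T_\m$ is $n$-tilting over $R_\m$ \cite[\S13.3]{GT}, and $(T_\m)^+\cong(T^+)^\m$. Corollary \ref{bijection} therefore shows that $T\mapsto(T_\m\mid\m\in\mSpec R)$ induces a bijection between $n$-tilting modules and compatible families, both taken up to equivalence.
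\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} L. Angeleri H\"ugel, F. U. Coelho, \emph{Infinitely generated tilting modules of finite projective dimension}, Forum Math. 13 (2001), 239--250.

\bibitem{APST} L. Angeleri H\"ugel, D. Posp\'\i\v{s}il, J. \v{S}\v{t}ov\'\i\v{c}ek, J. Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. 366 (2014), 3487--3517.

\bibitem{B1} S. Bazzoni, \emph{A characterization of $n$-cotilting and $n$-tilting modules}, J. Algebra 273 (2004), 359--372.

\bibitem{B2} S. Bazzoni, \emph{Cotilting and tilting modules over Pr\"ufer domains}, Forum Math. 19 (2007), 1005--1027.

\bibitem{BHM} S. Breaz, M. Hrbek, G. C. Modoi, \emph{Silting, cosilting, and extensions of commutative ring}, arXiv:2204.01374.

\bibitem{DT} H. Dao, R. Takahashi, \emph{Classification of resolving subcategories and grade consistent functions}, Int. Math. Res. Not. IMRN (2015), 119--149.

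\bibitem{GT} R. G\"obel, J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HHL} D. Herbera, M. Hrbek, G. Le Gros, \emph{Cotorsion pairs and Tor-pairs over commutative noetherian rings}, arXiv:2411.04514.

\bibitem{H} M. Hrbek, \emph{Compactly generated t-structures in the derived category of a commutative ring}, Math. Z. 295 (2020), 47--72.

\bibitem{HHZ} M. Hrbek, J. Hu, R. Zhu, \emph{Gluing compactly generated t-structures over stalks of affine schemes}, arXiv:2101.09966.

\bibitem{HN} M. Hrbek, T. Nakamura, \emph{Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings}, J. Pure Appl. Algebra 225 (2021), 106571.

\bibitem{M} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge Univ. Press, Cambridge, 1986.

\bibitem{S} J. \v{S}\v{t}ov\'\i\v{c}ek, \emph{All $n$-cotilting modules are pure-injective}, Proc. Amer. Math. Soc. 134 (2006), 1891--1897.

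\bibitem{STH} J. \v{S}\v{t}ov\'\i\v{c}ek, J. Trlifaj, D. Herbera, \emph{Cotilting modules over commutative noetherian rings}, J. Pure Appl. Algebra 218 (2014), 1696--1711.

\bibitem{TS} J. Trlifaj, S. \c{S}ahinkaya, \emph{Colocalization and cotilting for commutative noetherian rings}, J. Algebra 408 (2014), 28--41. Statement numbers refer to arXiv:1306.6234.

\end{thebibliography}

\end{document}
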